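\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Ad}{\operatorname{Ad}}
\let\epsilon\varepsilon

\title{Sequence entropy characterizes nilsystems\\ and distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

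\begin{document}
\maketitle

\begin{abstract}
We extend Kushnirenko's theorem from the Kronecker factor to all the Host--Kra factors and to the maximal distal factor, for ergodic actions of arbitrary countable groups. In particular, an action is distal if and only if it has zero sequence entropy along every IP-sequence, and a transformation is an inverse limit of $k$-step nilsystems if and only if it has zero entropy along $k$-fold sumsets. We describe the corresponding entropy pairs by mean sensitivity and by independence. We also show that inverse limits of nilsystems are the only transformations with polynomial entropy growth along cubes, and that all others have exponential growth.
\end{abstract}

\section{Introduction}

Suppose that a measure-preserving system can only be observed along sets of times of a prescribed shape. Which part of the system produces no information? For intervals the answer is the Pinsker factor. When every shape is allowed, the answer is the Kronecker factor $\cZ_1$. Indeed, Kushnirenko \cite{Ku} proved that discrete spectrum is equivalent to zero entropy along every sequence, and Huang, Maass and Ye \cite{HMY} refined this to the formula
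\begin{equation}\label{eq:HMY}
\sup_S h^S_\mu(\cP)=H(\cP\mid\cZ_1).
\end{equation}

The factors on which the structure theory of an ergodic transformation rests lie between these two extremes:
\[\cZ_1\subseteq\cZ_2\subseteq\cdots\subseteq\cZ_\infty\subseteq\cD.\]
Here $\cZ_k$ is the Host--Kra factor, an inverse limit of $k$-step nilsystems \cite{HK}, and $\cD$ is the maximal distal factor of Furstenberg and Zimmer \cite{Fu,Zi}. They all have zero entropy by a theorem of Parry \cite{Pa}, and they all have positive sequence entropy as soon as they differ from $\cZ_1$. So neither test recognizes them.

The same gap appears in local entropy theory (see the survey \cite{GL}). Measure entropy pairs are governed by the Pinsker factor \cite{Gl}, and sequence entropy pairs by the Kronecker factor \cite{HMY}. Kerr and Li described both kinds through independence \cite{KL}. For abelian groups, Garc\'ia-Ramos and Mu\~noz-L\'opez \cite{GM} showed that sequence entropy pairs are mean sensitivity pairs, and that a single exceptional set suffices in the definition of independence. Later work treats tuples, more general groups and individual partitions \cite{LLTY,LXZ,LYZ}, still at the level of the Kronecker factor.

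We show that each factor in the chain is the zero entropy part of the system for a natural shape of times. Formula \eqref{eq:HMY} holds in every row of the following table, for every ergodic action of a countable group (Theorem \ref{main}).
\begin{center}
\begin{tabular}{lc}
Times of observation & Factor\\ \hline
products $A_k\cdots A_1$ of $k$ sets of the same size & $\cZ_k$\\
finite IP-sets (cubes) & $\cZ_\infty$\\
infinite IP-sets & $\cD$
\end{tabular}
\end{center}
The last row supplies a converse to Parry's theorem: distality is equivalent to zero entropy along all IP-sequences, of which $0,1,2,\dots$ is one example. The second row leads to a similar statement: a transformation is an inverse limit of nilsystems exactly when its powers have zero entropy \emph{uniformly} (Corollary \ref{cor:Z}). For each row we characterize the entropy pairs by mean sensitivity, by independence and by a relative product (Theorem \ref{pairs}).

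For a single transformation we obtain a growth dichotomy (Theorem \ref{growth}). Along cubes of dimension $n$, the $\epsilon$-entropy is polynomial in $n$ for inverse limits of nilsystems, and of order $2^n$ for every other system. The degree of the polynomial recovers the nilpotency step.

Several earlier results point in this direction. Weakly mixing transformations have partitions with independent iterates along IP-sets \cite{JRW}; see \cite{BJ} for relatively weakly mixing systems and \cite{HLY} for independence along families. Hulse \cite{Hu} studied sequence entropy relative to a factor, and we use his idea that compact extensions contribute none. For minimal systems, nilfactors have been related to topological independence along cubes and progressions \cite{DDMSY,Qi,CS}. Nilsystems have polynomial complexity along intervals \cite{DDMSY,HKM}, but this does not characterize them. They also govern dilation invariant processes \cite{Fr}. Finally, our treatment of product sets is guided by exchangeable arrays \cite{Al}, by cubic couplings \cite{CaS}, and by the principle of Chernikov and Towsner \cite{CT} that a relation which shatters no large grid is close to a combination of relations of lower arity.

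Section 2 contains the definitions. In Section 3 we prove the main tool (Lemma \ref{corner}) and the entropy formula. Section 4 deals with pairs and Section 5 with growth. In Section 6 we answer the questions on diam-mean sensitivity left open in \cite{GM}.

\section{Preliminaries}

We fix a countable group $G$, a continuous action $G\curvearrowright X$ on a compact metric space and an ergodic probability measure $\mu$. Every ergodic action on a standard probability space has such a model. When $G=\Z$ we write $T$ for the generator. Functions are real valued, partitions are finite and Borel, and $\sigma$-algebras are compared modulo null sets. We write $\N=\{0,1,\dots\}$ and $[n]=\{0,\dots,n-1\}$.

For any measure-preserving action, $\cI$ denotes the $\sigma$-algebra of invariant sets. For a $G$-invariant $\sigma$-algebra $\cY$ on $X$, the \textbf{relative product} is the measure on $X^2$ given by
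\[(\mu\times_{\cY}\mu)(A\times B)=\int \E(1_A\mid\cY)\,\E(1_B\mid\cY)\,d\mu .\]

\subsection{Entropy}

A \textbf{list} $F$ is a finite indexed family of elements of $G$. Repetitions are allowed, and they are counted in $|F|$ and in sums and products over $s\in F$. For a partition $\cP$, let $\cP(x)$ be the atom containing $x$, and let $\cP^F=\bigvee_{s\in F}s^{-1}\cP$. The \textbf{name} of $x$ is the word $(\cP(sx))_{s\in F}$. We denote its distribution by $\rho_F$, so that $H(\cP^F)$ is the Shannon entropy of $\rho_F$. Right translation of $F$ does not change $\rho_F$. For any other partition $\cR$,
\begin{equation}\label{eq:approx}
H(\cP^F)\le H(\cR^F)+|F|\,H(\cP\mid\cR).
\end{equation}
The \textbf{sequence entropy} along a sequence $S=(s_i)_{i\in\N}$ in $G$ is
\[h^S_\mu(\cP)=\limsup_{n\to\infty}\frac1n H\Big(\bigvee_{i<n}s_i^{-1}\cP\Big).\]

Let $\beta(t)=-t\log t-(1-t)\log(1-t)$ and $\kappa(t)=\beta(t)+t\log|\cP|$. Suppose that two random words $\xi,\zeta$ of length $m$ over $\cP$ differ in an expected proportion at most $t\le 1/2$ of the coordinates. Fano's inequality and concavity give
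\begin{equation}\label{eq:fano}
H(\xi)\le H(\zeta)+m\kappa(t).
\end{equation}
For two distributions on words, $\bar d$ is the minimum of this expected proportion over all couplings. It is jointly convex, and it is at most the total variation distance $d_{TV}$. Marton's inequality \cite{Ma} states that if $\pi$ is a product measure on words of length $m$, then $\bar d(\rho,\pi)^2\le D(\rho\,\|\,\pi)/2m$, where $D$ is the relative entropy.

Given an invariant $\sigma$-algebra $\cY$, let $p(z)=(\E(1_A\mid\cY)(z))_{A\in\cP}$ and
\[\sigma_F^{\cY}=\int\bigotimes_{s\in F}p(sz)\,d\mu(z).\]
This would be the distribution of the name if its letters were conditionally independent over $\cY$. By concavity $H(\sigma_F^{\cY})\ge|F|H(\cP\mid\cY)$. Hence, for $t\le1/2$,
\begin{equation}\label{eq:lower}
\bar d(\rho_F,\sigma^{\cY}_F)\le t\quad\Longrightarrow\quad H(\cP^F)\ge|F|\big(H(\cP\mid\cY)-\kappa(t)\big).
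\end{equation}

\subsection{Grids, cubes and IP-sequences}

Given elements $a_{i,j}\in G$, with $1\le i\le k$ and $j\in[n]$, the list
\[a_v=a_{k,v_k}\cdots a_{1,v_1},\qquad v\in[n]^k,\]
is a \textbf{$k$-grid of side $n$}. In an abelian group it lists a $k$-fold sumset. An \textbf{$n$-cube} is a list
\[C(g_1,\dots,g_n)=(g_1^{\omega_1}\cdots g_n^{\omega_n})_{\omega\in\{0,1\}^n}.\]
The \textbf{IP-sequence} generated by $g_1,g_2,\dots$ has the element $g_1^{\omega_1}g_2^{\omega_2}\cdots$ in position $\sum_i\omega_i2^{i-1}$.

\begin{definition}
A \textbf{type} is an element $\tau\in\{1,2,\dots\}\cup\{\infty,\IP\}$. A sequence of lists $(F_n)_{n\ge2}$ is
\begin{itemize}
\item of type $k$ if each $F_n$ is a $k$-grid of side $n$;
\item of type $\infty$ if each $F_n$ is an $n$-cube;
\item of type $\IP$ if $F_n=C(g_1,\dots,g_n)$ for a single sequence $(g_i)$.
\end{itemize}
The \textbf{entropy of type $\tau$} of $\cP$ is
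\[h^\tau_\mu(\cP)=\sup_{(F_n)\text{ of type }\tau}\ \limsup_{n\to\infty}\frac{H(\cP^{F_n})}{|F_n|}.\]
\end{definition}

For every $n$, the IP-sequence $S$ generated by $(g_i)$ is a concatenation of right translates of $F_n=C(g_1,\dots,g_n)$. Thus $2^{-n}H(\cP^{F_n})$ decreases to $h_\mu^S(\cP)$. So $h^{\IP}_\mu(\cP)$ is the supremum of the usual sequence entropies along IP-sequences.

\subsection{Host--Kra factors}

Let $\mu^{[0]}=\mu$, and let $\mu^{[k+1]}$ be the relative product of $\mu^{[k]}$ with itself over the invariant sets of the diagonal action. For bounded $f$ put
\[\|f\|_{U^{k+1}}^{2^{k+1}}=\int\prod_{w\in\{0,1\}^{k+1}}f(x_w)\,d\mu^{[k+1]}.\]
The \textbf{Host--Kra factor} $\cZ_k$ is the invariant $\sigma$-algebra determined by
\begin{equation}\label{eq:HK}
\E(f\mid\cZ_k)=0\iff\|f\|_{U^{k+1}}=0\qquad(f\text{ bounded}).
\end{equation}
For $G=\Z$ this is the factor of \cite{HK}. Lemma \ref{corner} will show that it exists for every $G$ and increases with $k$. We put $\cZ_\infty=\bigvee_k\cZ_k$.

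A \textbf{$k$-step nilsystem} is a translation on $L/\Gamma$ with the Haar measure, where $L$ is a $k$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup.

\begin{theorem}[\cite{HK,HKb}]\label{thm:HK}
Let $G=\Z$. Then $\cZ_k$ is the largest factor that is an inverse limit of $k$-step nilsystems.
\end{theorem}

\subsection{Distality}

Let $\cY\subseteq\cY'$ be invariant $\sigma$-algebras. We use the following property of \textbf{compact extensions} \cite[Chapter 3]{KLb}. If $\cY'$ is compact over $\cY$, $f$ is bounded and $\cY'$-measurable, and $\delta>0$, then there are $e_1,\dots,e_r\in L^2(\mu)$ such that every $f\circ s$, $s\in G$, is within $\delta$ in $L^2$ of a sum $\sum_j c_je_j$, with $c_j$ $\cY$-measurable and $|c_j|\le1$.

\begin{theorem}[\cite{Fu,Zi}; see {\cite[Chapter 3]{KLb}}]\label{thm:FZ}
There are a countable ordinal $\eta$ and an increasing family of invariant $\sigma$-algebras $(\cD_\alpha)_{\alpha\le\eta}$ such that $\cD_0$ is trivial, $\cD_{\alpha+1}$ is compact over $\cD_\alpha$, each limit term is generated by the previous ones, and $\mu\times_{\cD_\eta}\mu$ is ergodic.
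\end{theorem}

The $\sigma$-algebra $\cD=\cD_\eta$ is the \textbf{maximal distal factor}. The action is \textbf{distal} (with respect to $\mu$) if $\cD$ contains all Borel sets. To treat all types together we write $\cZ_{\IP}=\cD$.

\subsection{Mean sensitivity and independence}

Let $U_1,U_2\subseteq X$, and let $E$ assign a Borel set $E(s)$ to each $s\in G$. A finite set $I\subseteq G$ is an \textbf{independence set} for $(U_1,U_2)$ \textbf{relative to $E$} if
\[\bigcap_{s\in I}\big(E(s)\cap s^{-1}U_{\phi(s)}\big)\neq\emptyset\quad\text{for every }\phi:I\to\{1,2\}.\]
We call $E$ \textbf{$\epsilon$-large} if $\mu(E(s))\ge1-\epsilon$ for all $s$.

\begin{definition}\label{def:pairs}
Let $x_1\ne x_2$ be points of $X$ and $\tau$ a type. We call $(x_1,x_2)$ an \textbf{entropy pair of type $\tau$} if $h^\tau_\mu(\cP)>0$ whenever no atom of $\cP$ has both points in its closure.

For the next three notions, we require that for all neighbourhoods $U_1$ of $x_1$ and $U_2$ of $x_2$ there exist $\epsilon>0$ and $(F_n)$ of type $\tau$ such that the stated condition holds for all large $n$.
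\begin{itemize}
\item \textbf{Mean sensitivity pair of type $\tau$}: every partition $\cQ$ with $H(\cQ)\le\epsilon|F_n|$ has an atom containing points $p,q$ with
\[|\{s\in F_n: sp\in U_1\text{ and }sq\in U_2\}|\ge\epsilon|F_n|.\]
\item \textbf{$IN_\mu$ pair of type $\tau$}: for every $\epsilon$-large $E$, the list $F_n$ contains an independence set for $(U_1,U_2)$ relative to $E$ of size at least $\epsilon|F_n|$.
\item \textbf{$\mathcal B$-$IN_\mu$ pair of type $\tau$}: the previous condition holds for constant $E$.
\end{itemize}
\end{definition}

The last two notions are modelled on \cite{KL} and \cite{GM}. Our form of mean sensitivity differs from the one in \cite{GM}, since the precision with which the initial point is known is allowed to grow with the number of observations.

\section{Characterization of the Host--Kra and distal factors}

\subsection{Arrays}

We need a substitute for F\o lner averages. Take a symmetric probability measure $\pi$ on $G$ with full support and mass at least $1/2$ at the identity. For any probability-preserving action on $(W,\nu)$, the operator $\varphi\mapsto\sum_g\pi(g)\,\varphi\circ g$ is a positive semidefinite contraction of $L^2(\nu)$ whose fixed vectors are the invariant functions. Its powers therefore converge strongly to $\E(\cdot\mid\cI)$. In particular:
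\begin{equation}\label{eq:inv}
\E(\cdot\mid\cI)\text{ preserves the $L^2$ space of every invariant $\sigma$-algebra.}
\end{equation}
Let $\m$ be a weak$^*$ cluster point of the convolution powers of $\pi$ in $\ell^\infty(G)^*$. It is a mean, it is invariant under $g\mapsto g^{-1}$, and for every action and all bounded $\varphi,\psi$,
\begin{equation}\label{eq:mean}
\m_g\int\psi\cdot(\varphi\circ g)\,d\nu=\int\psi\,\E(\varphi\mid\cI)\,d\nu .
\end{equation}

We define measures $\nu_k$ on $\Omega_k=X^{\N^{k+1}}$, invariant under the diagonal action. Let $\nu_0=\mu^{\otimes\N}$. For $k\ge1$, use the last index to view a point of $\Omega_k$ as a sequence of slices $z_0,z_1,\ldots\in\Omega_{k-1}$. Let $\nu_k$ be the relatively independent joining of copies of $\nu_{k-1}$ over $\cI$, that is,
\begin{equation}\label{eq:nu}
\int\prod_{j<r}\varphi_j(z_j)\,d\nu_k=\int\prod_{j<r}\E(\varphi_j\mid\cI)\,d\nu_{k-1}.
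\end{equation}
We write the coordinates as $x_w$, with $w=(w_0,\dots,w_k)$, or as $x_{u,v}$, with $u\in\N$ and $v\in\N^k$. By ergodicity of $\mu$, \eqref{eq:inv} and induction, the marginal of $\nu_k$ on the coordinates $\{0,1\}^{k+1}$ is $\mu^{[k+1]}$.

Consider a bounded function of the generators $a_{i,j}$ of a $k$-grid of side $r$. We denote by $\M$ the result of applying $\m$ in each variable $a_{i,j}$ with $j\neq0$, in a fixed order: first those with $i=1$, then those with $i=2$, and so on. The variables $a_{i,0}$ are \emph{not} averaged.

\begin{lemma}\label{sampling}
\begin{enumerate}
\item The measure $\nu_k$ is preserved by every permutation of $\N$ applied to any one of the $k+1$ indices.
\item For every choice of $a_{1,0},\dots,a_{k,0}$ and all bounded Borel functions $f_{u,v}$, with $u\in[r]$ and $v\in[r]^k$,
\[\int\prod_{u,v}f_{u,v}(x_{u,v})\,d\nu_k=\M\int\prod_{u,v}f_{u,v}(a_vy_u)\,d\mu^{\otimes r}(y).\]
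\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Formula \eqref{eq:nu} is symmetric in the slices. A permutation of an earlier index preserves $\nu_{k-1}$ and commutes with $G$, so it commutes with $\E(\cdot\mid\cI)$ and preserves \eqref{eq:nu}. This proves the first part.

By \eqref{eq:mean}, for any $a_{k,0}$ the right side of \eqref{eq:nu} equals
\[\m_{a_{k,1}}\cdots\m_{a_{k,r-1}}\int\prod_{j<r}\varphi_j\circ a_{k,j}\,d\nu_{k-1}.\]
Take $\varphi_j$ to be the product of the factors with $v_k=j$, and apply the induction hypothesis to the inner integral.
\end{proof}

The next lemma says that $\cZ_k$ is exactly the part of one entry that can be predicted from the other entries. For $G=\Z$, the version for a single cube is in \cite{HK}. Using the whole array lets us dispense with commutativity and amenability.

\begin{lemma}\label{corner}
Let $\cO$ be the $\sigma$-algebra on $(\Omega_k,\nu_k)$ generated by the coordinates $x_w$ with $w\neq\zero$. Let $\cZ_k$ consist of the Borel sets $B\subseteq X$ for which $1_B(x_\zero)$ is $\cO$-measurable. Then, for every bounded $f$,
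\begin{equation}\label{eq:corner}
\E(f(x_\zero)\mid\cO)=\E(f\mid\cZ_k)(x_\zero).
\end{equation}
Moreover, $\cZ_k$ is invariant, increases with $k$ and satisfies \eqref{eq:HK}.
\end{lemma}

\begin{proof}
Invariance follows from that of $\nu_k$. Monotonicity holds because the slice $z_0$ has distribution $\nu_{k-1}$.

\emph{Step 1. If $N',N''\subseteq\N$ and $N'\cap N''=\{0\}$, then the subarrays indexed by $(N')^{k+1}$ and $(N'')^{k+1}$ are conditionally independent given $x_\zero$.}

This is clear for $k=0$. For $k\ge1$ it suffices to consider finite products $\Phi'=\prod_{j\in N'}\varphi'_j(z_j)$ and $\Phi''=\prod_{j\in N''}\varphi_j''(z_j)$, where the bounded functions $\varphi'_j$ and $\varphi''_j$ depend only on the coordinates in $(N')^k$ and $(N'')^k$, respectively. Put
\[\Psi'=\varphi_0'\prod_{j\in N'\setminus\{0\}}\E(\varphi'_j\mid\cI),\]
and define $\Psi''$ similarly. By \eqref{eq:nu}, the conditional expectations of $\Phi'$, $\Phi''$ and $\Phi'\Phi''$ given $z_0$ are $\Psi'$, $\Psi''$ and $\Psi'\Psi''$. By \eqref{eq:inv}, $\Psi'$ depends only on the coordinates in $(N')^k$, and $\Psi''$ on those in $(N'')^k$. By induction they are conditionally independent given $x_\zero$. Hence $\E(\Phi'\Phi''\mid x_\zero)=\E(\Phi'\mid x_\zero)\E(\Phi''\mid x_\zero)$.

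\emph{Step 2. Proof of \eqref{eq:corner}.}

Let $\Phi$ be a bounded function of the coordinates in $[r]^{k+1}\setminus\{\zero\}$, and let $\Theta=\E(\Phi\mid x_\zero)$. Let $\Phi_j$ be the copy of $\Phi$ obtained by replacing every nonzero index $i$, in every direction, by $jr+i$. These copies are $\cO$-measurable, and $\E(\Phi_j\mid x_\zero)=\Theta$ by Lemma \ref{sampling}. By Step 1 the functions $\Phi_j-\Theta$ are pairwise orthogonal. So the averages of the $\Phi_j$ converge in $L^2$ to $\Theta$, which is therefore $\cO$-measurable.

By density, the projection $\E(\cdot\mid x_\zero)$ maps $L^2(\cO)$ into itself. It follows that it commutes with $\E(\cdot\mid\cO)$, and that their product is the projection onto the intersection of their ranges. This intersection is $\{f(x_\zero):f\in L^2(\cZ_k)\}$, which gives \eqref{eq:corner}.

\emph{Step 3. Proof of \eqref{eq:HK}.}

If $\E(f\mid\cZ_k)=0$, then $\|f\|_{U^{k+1}}=0$ by \eqref{eq:corner}. Assume now that $\E(f\mid\cZ_k)\neq0$. For $0\le i\le k+1$ put
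\[f_i=\prod_{w\in\{0,1\}^i\times\{0\}^{k+1-i}}f(x_w).\]
We claim that $\int f_i\,\Phi_i\cdots\Phi_k\,d\nu_k\neq0$ for some bounded functions $\Phi_i,\dots,\Phi_k$, where $\Phi_j$ depends on finitely many coordinates $x_w$, all with $w_j\ne0$. The case $i=k+1$ says that $\|f\|_{U^{k+1}}\neq0$. The case $i=0$ follows from \eqref{eq:corner}, since such products span a dense subspace of $L^2(\cO)$.

Suppose that the claim holds for some $i\le k$. Let $\Psi_t$ be obtained from $f_i\Phi_{i+1}\cdots\Phi_k$ by exchanging the values $0$ and $t$ of the index $w_i$. For large $t$ this exchange does not affect $\Phi_i$, so $\int\Phi_i\Psi_t\,d\nu_k$ is a nonzero constant. The $\Psi_t$ are uniformly bounded, so by Bessel's inequality there are $t\neq t'$ with $\int\Psi_t\Psi_{t'}\,d\nu_k\neq0$. Now apply to the index $w_i$ a permutation sending $t,t'$ to $0,1$. The two copies of $f_i$ combine into $f_{i+1}$. For $j>i$, the two copies of $\Phi_j$ combine into a function of finitely many coordinates with $w_j\neq0$. This proves the claim for $i+1$.
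\end{proof}

\subsection{Zero entropy}

\begin{proposition}\label{upper}
For every type $\tau$ and every partition $\cP$ we have $h_\mu^\tau(\cP)\le H(\cP\mid\cZ_\tau)$.
\end{proposition}

\begin{proof}
By \eqref{eq:approx} and martingale convergence, it is enough to show that $h^\tau_\mu(\cP)=0$ when $\cP$ is $\cZ_\tau$-measurable.

\emph{Type $k$.} Let $0<\epsilon<1/2$. Since $\cP(x_\zero)$ is $\cO$-measurable, there are $r\ge2$, a partition $\cQ$ and a $\cP$-valued function $\psi$ such that the prediction
\[\cP(x_\zero)=\psi\big((\cQ(x_w))_{w\in[r]^{k+1}\setminus\{\zero\}}\big)\]
fails with $\nu_k$-probability less than $\epsilon$. The event of failure is a finite disjoint union of product sets, so Lemma \ref{sampling} applies to it.

Let $F=(b_t)_{t\in[n]^k}$ be any $k$-grid of side $n$, with generators $b_{i,j}$. For $t\in[n]^k$, set $a_{i,0}=b_{i,t_i}$ and evaluate $\psi$ on the array $x_{u,v}=a_vy_u$. This gives a prediction $\zeta_t$ of $\cP(b_ty_0)$. By Lemma \ref{sampling},
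\[\M\int \frac1{n^k}\big|\{t:\zeta_t\neq\cP(b_ty_0)\}\big|\,d\mu^{\otimes r}(y)<\epsilon .\]
We can therefore fix the $a_{i,j}$ with $j\neq0$, and then $y_1,\dots,y_{r-1}$, so that the expected proportion of errors over $y_0$ is less than $\epsilon$.

The word $\zeta=(\zeta_t)$ is now a function of $y_0$. It depends only on the atoms $\cQ(c_k\cdots c_1y_0)$, where each $c_i$ is some $b_{i,j}$ or one of the fixed $a_{i,j}$, and at least one $c_i$ is of the second kind. There are at most $kr(n+r)^{k-1}$ such products. By \eqref{eq:fano},
\[H(\cP^F)\le kr(n+r)^{k-1}H(\cQ)+n^k\kappa(\epsilon).\]
Since $r$ and $\cQ$ do not depend on $F$, we obtain $h^k_\mu(\cP)\le\kappa(\epsilon)$, and hence $h^k_\mu(\cP)=0$.

\emph{Type $\infty$.} Let $m=\lfloor n/k\rfloor$. An $n$-cube is a concatenation of right translates of a $km$-cube, and a $km$-cube is a $k$-grid of side $2^m$. Thus $h_\mu^\infty(\cP)\le h^k_\mu(\cP)\le H(\cP\mid\cZ_k)$ for all $k$. Now let $k\to\infty$.

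\emph{Type $\IP$.} Fix an IP-sequence $S$ with generators $(g_i)$, and let $F_n=C(g_1,\dots,g_n)$. We prove by transfinite induction that $h^S_\mu$ vanishes on all $\cD_\alpha$-measurable partitions. This is trivial for $\alpha=0$, and limit ordinals are handled by \eqref{eq:approx}.

Let $\cP$ be $\cD_{\alpha+1}$-measurable and $\epsilon>0$. Apply compactness to the functions $1_A$, $A\in\cP$, and choose a partition $\cQ$ fine enough that the resulting functions $e_j$ satisfy $\sum_j\|e_j-\E(e_j\mid\cQ)\|_2<\delta$. Then every $1_A\circ s$ is within $2\delta$ of a $\cD_\alpha\vee\cQ$-measurable function. For small $\delta$ this yields
\[H(s^{-1}\cP\mid\cD_\alpha\vee\cQ)<\epsilon\quad\text{for all }s\in G.\]
Fix $n$ with $H(\cQ)<\epsilon2^n$. Then $H(\cP^{F_n}\mid\cD_\alpha)<2\epsilon2^n$, so there is a $\cD_\alpha$-measurable partition $\cR$ with $H(\cP^{F_n}\mid\cR)<2\epsilon2^n$.

For $N>n$ let $C=C(g_{n+1},\dots,g_N)$. This is a sublist of $F_N$, and $\cP^{F_N}=(\cP^{F_n})^C$. By \eqref{eq:approx},
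\[H(\cP^{F_N})\le H(\cR^C)+2^{N-n}H(\cP^{F_n}\mid\cR)\le H(\cR^{F_N})+2\epsilon2^N.\]
Since $h^S_\mu(\cR)=0$ by the induction hypothesis, $h^S_\mu(\cP)\le2\epsilon$.
\end{proof}

\subsection{The entropy formula}

For the opposite inequality we prove a stronger statement, which will also be used for pairs.

\begin{proposition}\label{mixture}
For every type $\tau$, every partition $\cP$ and every $\theta>0$, there is a sequence $(F_n)$ of type $\tau$ with $\bar d(\rho_{F_n},\sigma_{F_n}^{\cZ_\tau})\le\theta$ for all $n$.
\end{proposition}

\begin{proof}
Let $\cY\supseteq\cZ_k$ be an invariant $\sigma$-algebra. Let $F(a)$ be the $k$-grid of side $n\ge2$ with generators $a_{i,j}$, where each $a_{i,0}$ is the identity. We claim that
\begin{equation}\label{eq:TV}
\M\, d_{TV}\big(\rho_{F(a)},\sigma^{\cY}_{F(a)}\big)=0 .
\end{equation}
The difference between the two probabilities of a word $(A_v)$ is
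\[\int\prod_v1_{A_v}(a_vy)\,d\mu-\int\prod_v\E(1_{A_v}\mid\cY)(a_vy)\,d\mu .\]
It telescopes into finitely many terms $\Delta(a)=\int\prod_vf_v(a_vy)\,d\mu$, where the $f_v$ are bounded, do not depend on $a$, and one of them satisfies $\E(f_v\mid\cZ_k)=0$. By Lemma \ref{sampling},
\[\M(\Delta^2)=\int\prod_vf_v(x_{0,v})f_v(x_{1,v})\,d\nu_k.\]
After permuting indices to move the distinguished factor to the origin, \eqref{eq:corner} shows that this integral is zero. Hence $\M|\Delta|=0$, and \eqref{eq:TV} follows.

Taking $\cY=\cZ_k$ settles type $k$. For type $\infty$, apply \eqref{eq:TV} to $n$-grids of side $2$ with $\cY=\cZ_\infty$. Since each $a_{i,0}$ is the identity, these grids are $n$-cubes.

It remains to treat type $\IP$. The measure $\lambda=\mu\times_{\cD}\mu$ is ergodic. So if $f,f'$ are bounded and $\E(f'\mid\cD)=0$, then \eqref{eq:mean} gives
\[\m_g\big\|\E\big(f\cdot(f'\circ g)\mid\cD\big)\big\|_2^2=\int f\otimes f\,d\lambda\int f'\otimes f'\,d\lambda=0.\]
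Apply this to $f=1_A$ and $f'=1_B-\E(1_B\mid\cD)$, for atoms $A,B$ of a partition $\cR$. Entropy is uniformly continuous on a simplex, so for every $\delta>0$ there is $g\in G$ with
\begin{equation}\label{eq:double}
H(\cR\vee g^{-1}\cR\mid\cD)\ge2H(\cR\mid\cD)-\delta .
\end{equation}
Since $\m$ is linear, one $g$ can be chosen for finitely many partitions at once.

Start with $\cP^{F_0}=\cP$, and choose $g_{n+1}$ by applying \eqref{eq:double} to $\cR=\cP^{F_n}$, where $F_n=C(g_1,\dots,g_n)$. By induction,
\begin{equation}\label{eq:IP}
H(\cP^{F_n}\mid\cD)\ge2^nH(\cP\mid\cD)-(2^n-1)\delta .
\end{equation}
Let $\rho^z$ be the conditional distribution, given $\cD$, of the name along $F_n$. Its marginals are the vectors $p(sz)$, so
\[\int D\Big(\rho^z\,\Big\|\bigotimes_{s\in F_n}p(sz)\Big)d\mu(z)=2^nH(\cP\mid\cD)-H(\cP^{F_n}\mid\cD)\le2^n\delta .\]
Marton's inequality, convexity of $\bar d$ and Jensen's inequality give $\bar d(\rho_{F_n},\sigma^{\cD}_{F_n})\le\sqrt{\delta/2}$. Take $\delta=2\theta^2$.
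\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a countable group, $G\curvearrowright X$ a continuous action and $\mu$ an ergodic measure. For every partition $\cP$ and every $k\ge1$,
\[h^k_\mu(\cP)=H(\cP\mid\cZ_k),\qquad h^\infty_\mu(\cP)=H(\cP\mid\cZ_\infty),\qquad h^{\IP}_\mu(\cP)=H(\cP\mid\cD).\]
In particular, the action is distal if and only if its sequence entropy along every IP-sequence is zero. Moreover, there is a single IP-sequence $S$ such that $h^S_\mu(\cP)=0$ exactly when $\cP$ is $\cD$-measurable.
\end{theorem}

\begin{proof}
The formulas follow from Propositions \ref{upper} and \ref{mixture} and from \eqref{eq:lower}.

For the last statement, let $(\cP_m)_{m\ge1}$ be a sequence of partitions each of whose tails is dense for the metric $H(\cP\mid\cR)+H(\cR\mid\cP)$. Take any $g_1$. Choose $g_{n+1}$ so that \eqref{eq:double} holds with $\delta=1/n$ for all the partitions $\cP_m^{C(g_{m+1},\dots,g_n)}$, $m\le n$. Let $S$ be generated by $(g_i)_{i\ge1}$ and $S_m$ by $(g_i)_{i>m}$. As in \eqref{eq:IP},
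\[h_\mu^{S_m}(\cP_m)\ge H(\cP_m\mid\cD)-1/m.\]
Both entropies are $1$-Lipschitz in the partition. So if $\cP$ is not $\cD$-measurable, there is $m$ with $h^S_\mu(\cP)\ge2^{-m}h_\mu^{S_m}(\cP)>0$.
\end{proof}

\begin{corollary}\label{cor:Z}
An ergodic transformation $T$ is an inverse limit of $k$-step nilsystems if and only if $h^k_\mu(\cP)=0$ for every $\cP$. Furthermore,
\[\lim_{n\to\infty}\ \sup_{d\ge1}\ \frac1nH\Big(\bigvee_{i<n}T^{-id}\cP\Big)=H(\cP\mid\cZ_\infty),\]
so $T$ is an inverse limit of nilsystems if and only if this limit vanishes for every $\cP$.
\end{corollary}

\begin{proof}
In view of Theorems \ref{thm:HK} and \ref{main}, only the formula needs proof. The limit exists by subadditivity. It is at most $h^\infty_\mu(\cP)$, because the progression $(id)_{i<2^m}$ is the cube $C(d,2d,\dots,2^{m-1}d)$.

Conversely, if $f_0,\dots,f_{n-1}$ are bounded and one of them is orthogonal to $L^2(\cZ_{n-1})$, then $\int\prod_if_i\circ T^{id}\,d\mu$ tends to zero in density as $d\to\infty$ \cite[Section 4]{BHK}. Telescoping as in Proposition \ref{mixture}, we find progressions $F=(id)_{i<n}$ with $d_{TV}(\rho_F,\sigma_F^{\cZ_\infty})$ arbitrarily small. Now apply \eqref{eq:lower}.
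\end{proof}

\section{Characterization of entropy pairs}

The following lemma produces independence and sensitivity at the same time.

\begin{lemma}\label{shatter}
Let $U_1,U_2$ be disjoint Borel sets with $(\mu\times_{\cZ_\tau}\mu)(U_1\times U_2)>0$. There are $\epsilon>0$ and $(F_n)$ of type $\tau$ with the following property. If $H(\cQ)\le\epsilon|F_n|$ and $E$ is $\epsilon$-large, then for some atom $A\in\cQ$ the list $F_n$ contains an independence set for $(U_1,U_2)$ relative to $s\mapsto A\cap E(s)$, of size at least $\epsilon|F_n|$.
\end{lemma}

\begin{proof}
Let $\cP=\{U_1,U_2,(U_1\cup U_2)^c\}$, with atoms labelled $1,2,3$. Put $p_i=\E(1_{U_i}\mid\cZ_\tau)$, $q=\min(p_1,p_2)$ and $b=2\int q\,d\mu$. By hypothesis $b>0$. Choose $0<\epsilon<1/4$ with
\[b\log2-\beta(2\epsilon)-\epsilon-2\epsilon\log2>\beta(\epsilon),\]
and take $(F_n)$ from Proposition \ref{mixture} with $\theta=\epsilon$. Fix $F=F_n$, $\cQ$ and $E$, and let $m=|F|$.

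We can realize on one probability space points $x,z$ with distribution $\mu$ and a word $\xi$ with two properties. Given $z$, the letters $\xi_s$ are independent with distributions $p(sz)$. Also, $\xi$ differs from the name of $x$ in at most $\epsilon m$ coordinates on average.

Define a random set $J$ of coordinates as follows. Given $(x,z,\xi)$, include each $s$ with $\xi_s\in\{1,2\}$ independently with probability $q(sz)/p_{\xi_s}(sz)$. Given $z$, the pairs $(\xi_s,1_J(s))$ are independent, and the values $(1,1)$ and $(2,1)$ both have probability $q(sz)$. Therefore $\E|J|=bm$ and, given $J$, the word $\xi|_J$ is uniformly distributed on $\{1,2\}^J$. So $H(\xi|_J\mid J)=bm\log2$.

Let $B$ be the set of coordinates $s$ with $\xi_s\neq\cP(sx)$ or $x\notin E(s)$. Then $\E|B|\le2\epsilon m$, and hence $H(B)\le m\beta(2\epsilon)$. By the chain rule,
\[H\big(\xi|_{J\setminus B}\,\big|\,J,B,\cQ(x)\big)\ge bm\log2-H(B)-H(\cQ)-\E|B|\log2>m\beta(\epsilon).\]
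So for some values of $J$, $B$ and $A=\cQ(x)$, the word $\xi|_{J\setminus B}$ takes more than $e^{m\beta(\epsilon)}$ values with positive probability. Each of them is the restriction of the name of a point of $A\cap\bigcap_{s\in J\setminus B}E(s)$.

Since $e^{m\beta(\epsilon)}\ge\sum_{j\le\epsilon m}\binom mj$, the Sauer--Shelah lemma gives more than $\epsilon m$ coordinates on which these words realize every pattern. These coordinates carry distinct elements of $G$, because $U_1\cap U_2=\emptyset$.
\end{proof}

\begin{theorem}\label{pairs}
Let $G$ be a countable group, $G\curvearrowright X$ a continuous action, $\mu$ an ergodic measure and $\tau$ a type. For $x_1\neq x_2$ the following are equivalent.
\begin{enumerate}
\item $(x_1,x_2)$ is an entropy pair of type $\tau$.
\item $(x_1,x_2)$ is a mean sensitivity pair of type $\tau$.
\item $(x_1,x_2)$ is an $IN_\mu$ pair of type $\tau$.
\item $(x_1,x_2)$ is a $\mathcal B$-$IN_\mu$ pair of type $\tau$.
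\item $(x_1,x_2)$ belongs to the support of $\mu\times_{\cZ_\tau}\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{shatter}, applied to disjoint neighbourhoods, shows that (5) implies (3). It also gives (2): take $p,q\in A$ realizing the two constant patterns. Clearly (3) implies (4).

To prove that (2) and (4) each imply (1), let $\cP$ be a partition with no atom whose closure contains both points. Choose neighbourhoods $U_1,U_2$ such that no atom meets both, take the corresponding $\epsilon$ and $(F_n)$, and put $H_n=H(\cP^{F_n})$.

Assume (2). No atom of $\cP^{F_n}$ contains points $p,q$ as in Definition \ref{def:pairs}, so $H_n>\epsilon|F_n|$ for large $n$.

Assume (4). Let $E$ be the union of the atoms of $\cP^{F_n}$ of measure at least $e^{-H_n/\epsilon}$. By Markov's inequality $\mu(E)\ge1-\epsilon$. Different patterns on an independence set relative to $E$ are realized in different atoms of $E$. Thus $2^{\epsilon|F_n|}\le e^{H_n/\epsilon}$ for large $n$. In both cases $h_\mu^\tau(\cP)>0$.

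Finally, suppose that (5) fails. There are disjoint open neighbourhoods with $(\mu\times_{\cZ_\tau}\mu)(U_1\times U_2)=0$. Up to null sets, $B=\{\E(1_{U_1}\mid\cZ_\tau)>0\}$ contains $U_1$ and misses $U_2$. After changing $B$ on a null set, both statements hold exactly. By Theorem \ref{main} we have $h^\tau_\mu(\{B,B^c\})=0$, so (1) fails.
\end{proof}

\section{Growth along cubes}

In this section $G=\Z$. Following \cite{Fe,KT}, let $N_\epsilon(\cP,F)$ be the least number of balls of radius $\epsilon$, for the normalized Hamming distance, that cover a set of words of $\rho_F$-measure at least $1-\epsilon$. The \textbf{$\epsilon$-entropy along cubes} is
\[K_\epsilon(\cP,n)=\sup\{\log N_\epsilon(\cP,F):F\text{ is an $n$-cube}\}.\]
It is at most $2^n\log|\cP|$.

We first count orbits of nilsystems, using the standard factorization in cube groups (see \cite{HKb}). We equip $L$ with a right-invariant Riemannian metric, and $L/\Gamma$ with the quotient distance. Distances between different components are infinite.

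\begin{lemma}\label{nil}
Let $L$ be a $k$-step nilpotent Lie group, $\Gamma$ a discrete cocompact subgroup and $\delta>0$. There is $C>0$ with the following property. For all $n\ge2$ and $t_1,\dots,t_n\in L$, the space $L/\Gamma$ can be divided into at most $\exp(Cn^{k-1}\log n)$ sets whose images under each $t_1^{\omega_1}\cdots t_n^{\omega_n}$, $\omega\in\{0,1\}^n$, have diameter less than $\delta$.
\end{lemma}

\begin{proof}
Let $L=L_0=L_1\supseteq L_2\supseteq\cdots$ be the lower central series. Each $L_j$ is closed and $\Gamma\cap L_j$ is cocompact in it (see \cite[Section 4]{BHK}). Fix a compact set $K$ containing the identity with $L_j=(K\cap L_j)(\Gamma\cap L_j)$ for all $j$.

For $\alpha\subseteq\{1,\dots,n\}$ and $g\in L$, let $g^{(\alpha)}:\{0,1\}^n\to L$ take the value $g$ when $\omega_i=1$ for all $i\in\alpha$, and the identity otherwise. For $c\in\{0,1\}$, let $W_c$ be the group generated by the maps $g^{(\alpha)}$ with $g\in L_{|\alpha|+c}$. The identity
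\begin{equation}\label{eq:comm}
[g^{(\alpha)},h^{(\alpha')}]=[g,h]^{(\alpha\cup\alpha')}
\end{equation}
shows that $W_1$ is a normal subgroup of $W_0$.

Order the subsets as $\alpha_1,\alpha_2,\dots$ by nondecreasing size. We claim that each element of $W_c$ has the form
\begin{equation}\label{eq:factor}
u_1^{(\alpha_1)}u_2^{(\alpha_2)}\cdots u_{2^n}^{(\alpha_{2^n})}\,\gamma,\qquad u_i\in K\cap L_{|\alpha_i|+c},
\end{equation}
where $\gamma\in W_c$ takes values in $\Gamma$. Indeed, by \eqref{eq:comm} the generators indexed by $\alpha_j$, $j\ge i$, generate a normal subgroup $W_{c,i}$ of $W_c$. An element of $W_{c,i}$ can thus be written as $g^{(\alpha_i)}w$, with $g\in L_{|\alpha_i|+c}$ and $w\in W_{c,i+1}$. Write $g=u_i\gamma_i$ according to the choice of $K$, and move $\gamma_i^{(\alpha_i)}$ to the right. This replaces $w$ by a conjugate, still in $W_{c,i+1}$, and we continue by induction. Note that \eqref{eq:factor} has only $O(n^{k-c})$ nontrivial factors $u_i$.

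The map $t(\omega)=t_1^{\omega_1}\cdots t_n^{\omega_n}$ belongs to $W_0$. Write $t=u\gamma$ as in \eqref{eq:factor}. For $g\in L$, the constant map $g$ belongs to $W_1$, and hence so does $\gamma g\gamma^{-1}$. Write $\gamma g\gamma^{-1}=u_g\gamma_g$ as in \eqref{eq:factor}. Then
\[t(\omega)g\Gamma=u(\omega)u_g(\omega)\Gamma\quad\text{for all }\omega .\]
Here $u$ does not depend on $g$, the map $u_g$ is determined by $O(n^{k-1})$ parameters in $K$, and $u(\omega)u_g(\omega)$ is a product of at most $N=O(n^k)$ elements of $K$.

For $h\in L$, the operator $\Ad(h)-I$ maps the Lie algebra of $L_j$ into that of $L_{j+1}$. So a product of $k$ such operators vanishes. Expanding the product gives $\|\Ad(h)\|=O(N^k)$ for $h\in K^N$. Left multiplication by $h$ is $\|\Ad(h)\|$-Lipschitz, and right multiplications are isometries. Hence moving every parameter of $u_g$ within $K$ by at most $\eta$ moves $u(\omega)u_g(\omega)$ by $O(N^{k+1}\eta)$.

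Choose $\eta=n^{-O(1)}$ so that this is less than $\delta$, and divide $K$ into $n^{O(1)}$ cells of diameter at most $\eta$. Select a representative $g$ for each point of $L/\Gamma$, and classify the points by the cells containing the parameters of $u_g$.
\end{proof}

\begin{theorem}\label{growth}
Let $T$ be an ergodic transformation, $\cP$ a partition and $k\ge1$.
\begin{enumerate}
\item If $\cP$ is $\cZ_k$-measurable, then $K_\epsilon(\cP,n)=O(n^{k-1}\log n)$ for every $\epsilon>0$. Otherwise there is $c>0$ with $K_\epsilon(\cP,n)\ge cn^k$ for all small $\epsilon$ and large $n$.
\item If $\cP$ is $\cZ_\infty$-measurable, then for every $\epsilon>0$ the function $K_\epsilon(\cP,n)$ is bounded by a polynomial in $n$. Otherwise there is $c>0$ with $K_\epsilon(\cP,n)\ge c2^n$ for all small $\epsilon$ and large $n$.
\end{enumerate}
In particular, $T$ is an inverse limit of nilsystems if and only if $K_\epsilon(\cP,n)$ grows at most polynomially for all $\cP$ and $\epsilon$.
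\end{theorem}

\begin{proof}
We begin with the upper bounds. By Theorem \ref{thm:HK} and regularity, there are a factor map $\pi$ onto a nilsystem $L/\Gamma$ and disjoint compact sets $Y_A\subseteq L/\Gamma$, $A\in\cP$, such that
\[X'=\bigcup_{A\in\cP}(A\cap\pi^{-1}Y_A)\]
has measure greater than $1-\epsilon^2/2$. The step is $k$ in part (1), and may depend on $\epsilon$ in part (2). Let $\delta>0$ be smaller than the distances between the sets $Y_A$.

Let $F$ be an $n$-cube. By Markov's inequality, the points $x$ with $T^sx\in X'$ for all but at most $\epsilon|F|/2$ of the $s\in F$ form a set of measure at least $1-\epsilon$. If two of them project into the same set given by Lemma \ref{nil}, their names are at distance at most $\epsilon$. This proves both upper bounds.

For the lower bounds, send each name to the nearest centre of an optimal cover. This gives a random word $\zeta$ with $H(\zeta)\le\log N_\epsilon(\cP,F)$, which differs from the name in an expected proportion at most $2\epsilon$ of the coordinates. For the cubes of Proposition \ref{mixture}, inequalities \eqref{eq:fano} and \eqref{eq:lower} give
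\[K_\epsilon(\cP,n)\ge2^n\big(H(\cP\mid\cZ_\infty)-\kappa(\theta)-\kappa(2\epsilon)\big).\]
Taking $\theta$ and $\epsilon$ small proves part (2).

For part (1), let $m=\lfloor n/k\rfloor\geq 1$. The mean $\M$ is invariant under a change of sign of any variable. By \eqref{eq:TV} there are therefore integers $a_{i,j}$, with $1\le i\le k$ and $1\le j\le m$, such that for \emph{every} choice of signs the grid $F'$ listing
\[\sum_{i=1}^k\{0,\pm a_{i,1},\dots,\pm a_{i,m}\}\]
(one sign being chosen for each $a_{i,j}$) satisfies $d_{TV}(\rho_{F'},\sigma_{F'}^{\cZ_k})\le\theta$. Let $F$ be the $n$-cube generated by the $a_{i,j}$ and $n-km$ zeros.

For a vertex $\omega\in\{0,1\}^n$ and $v\in[m+1]^k$, let $\omega^v$ be obtained from $\omega$ by flipping the coordinate $(i,v_i)$ for each $i$ with $v_i\neq0$. The entries of $F$ at the vertices $(\omega^v)_v$ form a translate of one of the grids $F'$. For each $v$ the map $\omega\mapsto\omega^v$ is a bijection. So for some $\omega$, the expected proportion of errors of $\zeta$ on this grid is at most $2\epsilon$. By \eqref{eq:fano} and \eqref{eq:lower},
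\[K_\epsilon(\cP,n)\ge(m+1)^k\big(H(\cP\mid\cZ_k)-\kappa(\theta)-\kappa(2\epsilon)\big).\qedhere\]
\end{proof}

The upper bounds rely on Theorem \ref{thm:HK}. We leave open whether they hold for every countable group.

\section{Diam-mean sensitivity pairs}

All the pairs in Theorem \ref{pairs} are controlled by a measurable factor. We finish by showing that the last notion studied in \cite{GM} behaves differently.

A transformation is \textbf{$\mu$-diam-mean sensitive} if there is $\epsilon>0$ such that
\[\limsup_{n\to\infty}\frac1n\sum_{i<n}\operatorname{diam}(T^iA)>\epsilon\]
for every Borel set $A$ of positive measure. For ergodic measures this is equivalent to the existence of a $\mu$-diam-mean sensitivity pair \cite[Section 4]{GM}. That paper asks whether the property is compatible with discrete spectrum, whether it is invariant under isomorphism, and whether such pairs are always sequence entropy pairs.

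\begin{proposition}
Every irrational rotation of the circle has a $\mu$-diam-mean sensitive model. Hence the property is compatible with discrete spectrum, it is not an isomorphism invariant, and a $\mu$-diam-mean sensitivity pair need not be a $\mu$-sequence entropy pair.
\end{proposition}

\begin{proof}
Let $\alpha$ be irrational and $\ell$ the Lebesgue measure on $\mathbb T$. Take a Borel set $B$ such that $B$ and $B^c$ have positive measure in every interval. On $X=\mathbb T\times\{0,1\}^\Z$ let $T$ be the product of the rotation and the shift. Let $\mu$ be the image of $\ell$ under $\iota(z)=(z,(1_B(z+i\alpha))_{i\in\Z})$. Then $\iota$ is an isomorphism with the rotation.

Let $\mu(A)>0$ and $A_0=\iota^{-1}A$. The set $C=\{t:\ell((A_0+t)\cap B)=0\}$ is closed, and the continuous function $1_{A_0}*1_C$ has integral zero over $B$. Since $B$ has positive measure in every interval, this function vanishes identically. Thus $\ell(C)=0$, and the same holds with $B^c$ in place of $B$.

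By equidistribution, $i\alpha$ avoids these two closed null sets for a set of $i$ of density one. For such $i$, the set $T^iA$ contains points with either symbol at position $0$. So its diameter is at least the distance between two fixed disjoint compact sets, and the model is $\mu$-diam-mean sensitive.

The rotation itself is not diam-mean sensitive, as short arcs show. The model has no sequence entropy pairs, by Kushnirenko's theorem.
\end{proof}

\end{document}
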